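\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\virtloc}{^{\mathrm{vir}}_{\mathrm{loc}}}
\newcommand{\redd}{^{\mathrm{red}}}
\newcommand{\wind}{^{\mathrm{wd}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fl}{Flux}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
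\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\title[Non-invariant cosections]{Torus localization and wall crossing for non-invariant cosections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{S:Intro}

The virtual fundamental class of Li-Tian \cite{LiTi} and Behrend-Fantechi \cite{BeFa} is the basis of modern curve and sheaf counting, and many computations with it begin by shrinking its support. Torus localization (\cite{GrPa}) moves it to the fixed locus of a torus action, while cosection localization (\cite{KiemLi}) moves it to the zero locus of a cosection of the obstruction sheaf. Chang, Kiem and Li (\cite{CKL}) showed that both can be done at once when the torus leaves the cosection invariant. Here we drop the invariance and prove
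\begin{enumerate}
\item a fixed point formula for cosections of any weight under any torus,
\item a localization formula for cosections with no equivariance at all, and
\item a wall crossing formula for such cosections.
\end{enumerate}
These formulas have a correction term, which vanishes for invariant cosections. For every nonzero weight, we show that no finite order data along the fixed locus can replace it. We assume no global resolutions or embeddings.

\medskip
Let a torus $T$ act on a Deligne-Mumford stack $X$ with an equivariant perfect obstruction theory of virtual dimension $v$, and let $\imath:F\to X$ be the fixed locus. Once the nonzero characters of $T$ are inverted, we have
\begin{equation}\label{e:GP}
[X]\virt=\imath_*\frac{[F]\virt}{e(N\virt)} .
\end{equation}
This is due to Graber-Pandharipande \cite{GrPa}. Their technical assumptions were weakened in \cite{CKL} and removed by Aranha-Khan-Latyntsev-Park-Ravi \cite{AKLPR}. A cosection $\sigma:Ob_X\to\sO_X$ with zero locus $X(\sigma)$ gives a class $[X]\virtloc\in A_v(X(\sigma))$. If $\sigma$ is $T$-invariant and $N\virt$ has a two-term locally free resolution, then \cite[Theorem 3.4]{CKL} and its proof give
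\begin{equation}\label{e:CKL}
[X]\virtloc=\imath_*\frac{[F]\virtloc}{e(N\virt)}
\end{equation}
on $X(\sigma)$. Later work on the two localizations treats weaker obstruction theories and other homology theories (\cite{Kiem,KiSa,KiPa}). The versions of \eqref{e:CKL} known to us all require an invariant cosection.

This requirement is not a technicality. The example closing \cite[\S3]{CKL} shows that \eqref{e:CKL} can fail when $\sigma$ has nonzero weight, and the cosections of Jiang-Thomas \cite{JT} and of Chang-Li \cite{ChangLi} both have weight one for the natural torus action. In those two situations $\CC^*$ scales the fibers of a cone over $F$, and Oh \cite{Oh} expressed the failure by a reduced virtual cycle on the projectivized cone. Chen-Janda-Ruan \cite{CJR} had found a boundary term of this kind in the logarithmic gauged linear sigma model, and Janda-Li \cite{JaLi} recently gave a derived version. These are the results closest to ours. They rely on adding a boundary divisor over which the obstruction theory extends and along which the twisted cosection is surjective.

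\medskip
Our first two formulas hold for every action. If $\sigma$ has weight $\chi$, we lift $[X]\virtloc$ canonically to an equivariant class and write it as an explicit class on $F\cap X(\sigma)$. On $X$ the result reads
\begin{equation}\label{e:weight}
[X]\virtloc=\imath_*\Bigl(\frac{[F]\virt}{e(N\virt)}+\sum_{k=1}^{\dim X-v}(-\chi)^kR_k\Bigr),
\end{equation}
where the classes $R_k$ are local along $F$ and depend on neither $\sigma$ nor $\chi$.

Next let $T=\CC^*$ and let $\sigma$ be any cosection. We compute the limit of the translates $\lambda\cdot[X]\virtloc$ as $\lambda\to0$. When $F$ and $X(\sigma)$ are proper and the set $X(\sigma)$ is invariant, this gives
\begin{equation}\label{e:flux}
\int_{[X]\virtloc}\gamma=\int_{[F]\virt}\frac{\gamma}{e(N\virt)}-\Fl\bigl(\gamma\cap[U]\wind\bigr),\qquad \gamma\in A^v_T(X).
\end{equation}
Here $U=X-(F\cup X(\sigma))$, and the \emph{winding cycle} $[U]\wind$ is a virtual cycle of orbits in $U$. If $\sigma$ has weight $w$, it is $w$ times the reduced virtual cycle. The \emph{flux} counts the orbits that run from $F$ to infinity, minus those that run from infinity to $F$. It is well defined although $[U/T]$ need not be proper or separated. For schemes it follows that the uncorrected formula holds modulo the greatest common divisor of the weights of $\sigma$, once the orders of the finite stabilizers are inverted. This modulus is optimal.

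\medskip
In \S\ref{S:Lift}, we construct the equivariant lift and the winding cycle. The lift uses the scaling action on the intrinsic normal cone, which also lies behind Siebert's formula (\cite{Sie,Tho}). In \S\ref{S:Torus}, we prove \eqref{e:weight} and \eqref{e:flux} (cf. Theorems \ref{t:weight} and \ref{t:any}), taking \eqref{e:GP} as an input, and show that they are sharp (cf. Proposition \ref{p:sharp}). The flux is an algebraic analogue of the boundary term in Kalkman's localization formula \cite{Kal}. In \S\ref{S:Wall}, we prove the wall crossing formula (cf. Theorem \ref{t:wall}).

We work over $\CC$. Apart from cone stacks and quotients by $T$, all stacks are separated Deligne-Mumford stacks of finite type. Chow groups (\cite{EdGr,Kres}) have rational coefficients unless we say otherwise. A character $\chi$ of $T$ defines an equivariant line bundle $L_\chi$, and we write $\chi$ also for $c_1(L_\chi)$. For $T=\CC^*$, the class of weight $w$ is $wt$.

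\section{Equivariant lifts of cosection localized virtual cycles}\label{S:Lift}

In this section, we attach two equivariant classes to non-invariant cosections (cf. Definitions \ref{d:lift} and \ref{d:wind}).

\subsection{Localized Gysin maps}
Let $\cE=h^1/h^0(G)$ be a vector bundle stack on $M$ and let $Z\subset M$ be closed. Let $\sigma$ be a surjection from $h^1(G)|_{M-Z}$ to $\sO_{M-Z}$. We regard it as a fiberwise linear function on $\cE|_{M-Z}$ and put $\cE(\sigma)=\cE|_Z\cup\ker\sigma$.

By a \emph{regularization} we mean a projective morphism $\rho:M'\to M$ which is an isomorphism over $M-Z$, together with an extension of $\sigma$ to a surjection from $\rho^*h^1(G)$ onto a line bundle. This line bundle is trivialized off $\rho^{-1}(Z)$, so it defines a pseudo-divisor $\Delta$ supported there (\cite[\S2.2]{Fulton}). The kernel $\cK\subset\rho^*\cE$ is a vector bundle stack. One regularization is the closure in $\operatorname{Proj}\operatorname{Sym}h^1(G)$ of the section given by $\sigma$. Any base change of a regularization is a regularization.

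The localized Gysin map $0^!_{\cE,\loc}:A_*(\cE(\sigma))\to A_*(Z)$ of \cite[\S\S2--3]{KiemLi} is the ordinary Gysin map on cycles lying over $Z$. For any regularization and any cycle $y$ on $\cK$, it satisfies
\begin{equation}\label{e:gysin}
0^!_{\cE,\loc}(\rho_*y)=\rho_*\bigl(\Delta\cdot 0^!_\cK\, y\bigr).
\end{equation}
For the components of $y$ not lying over $Z$, this is the definition. For the others it follows from $0^!_{\rho^*\cE}\,y=c_1(\sO(\Delta))\cap 0^!_\cK\, y$.

\begin{lemm}\label{l:gysin}
\textup{(1)} The pushforward of $0^!_{\cE,\loc}\,\fc$ to $M$ is $0^!_\cE\,\fc$.

\textup{(2)} The map $0^!_{\cE,\loc}$ commutes with flat pullback, projective pushforward and intersection with Cartier divisors on the base.
\end{lemm}
\begin{proof}
By taking strict transforms, we can write any cycle $\fc$ on $\cE(\sigma)$ as a cycle over $Z$ plus $\rho_*y$. For the first summand, both claims are properties of the ordinary Gysin map. For the second, (1) follows from \eqref{e:gysin} and the identity after it. For (2), apply \eqref{e:gysin} to $\rho$ and to its base change, and note that $0^!_\cK$, $\Delta\cdot$ and $\rho_*$ each commute with the three operations.
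\end{proof}

If $T$ acts on all the data and $\sigma$ is invariant, we may apply the construction on the approximations of $[M/T]$ in \cite{EdGr}. The results are compatible by (2). Thus an invariant cycle on $\cE(\sigma)$ gives a class in $A^T_*(Z)$, and Lemma \ref{l:gysin} holds equivariantly.

\subsection{Cosections of a given weight}
From now on $X$ has an action of a torus $T$ and an equivariant perfect obstruction theory $E$ of rank $v$. Let $\cE=h^1/h^0(E^\vee)$ and let $\fC_X\subset\cE$ be the intrinsic normal cone. By the cone reduction \cite[Proposition 4.3]{KiemLi}, every cosection vanishes on the support of $\fC_X$.

A cosection $\sigma$ has \emph{weight} $\chi$ if $\sigma(\lambda\cdot e)=\chi(\lambda)\sigma(e)$ for $\lambda\in T$ and $e\in\cE$, that is, if $\sigma:Ob_X\to L_\chi$ is equivariant. On an invariant open $U\subset X$ where it is surjective, its kernel $\cK$ is an equivariant vector bundle stack, and we have the \emph{reduced virtual cycle}
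\[ [U]\redd=0^!_\cK[\fC_U]\in A^T_{v+1}(U).\]

Let $M\to X$ be an equivariant morphism and put $M(\sigma)=M\times_XX(\sigma)$. Let $\fc$ be an invariant cycle on $\cE|_M$ which is \emph{conic}, meaning that its components are stable under scalar multiplication. For an equivariant line bundle $L$, local trivializations of $L$ carry $\fc$ to cycles on $\cE\otimes L=h^1/h^0(E^\vee\otimes L)$. Since $\fc$ is conic, these glue to an invariant cycle $\fc\otimes L$. A cosection of weight $\chi$ is an \emph{invariant} function on $\cE\otimes L_\chi^{-1}$. So if $\sigma$ vanishes on $\fc$, we can set
\[ \Phi_\sigma(\fc)=0^!_{\cE\otimes L_\chi^{-1},\loc}\bigl(\fc\otimes L_\chi^{-1}\bigr)\in A^T_*(M(\sigma)).\]

\begin{defi}\label{d:lift}
For a cosection $\sigma$ of weight $\chi$, the \emph{equivariant cosection localized virtual cycle} is $[X]\virtloc=\Phi_\sigma([\fC_X])\in A^T_v(X(\sigma))$.
\end{defi}

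The bundle $L_\chi$ becomes trivial when we forget the action. Hence this class lifts the class of \cite{KiemLi}. For $\chi=0$ it is the class in \eqref{e:CKL}.

Let a further copy of $\CC^*$, with standard character $z$, act trivially on $M$ and $E$. Its equivariant Chow groups are polynomials in $z$, and we set
\[ \Phi_z(\fc)=0^!_{\cE\otimes L_z}(\fc\otimes L_z)\in A_*^{T\times\CC^*}(M)=A^T_*(M)[z].\]

\begin{lemm}\label{l:poly}
The pushforward of $\Phi_\sigma(\fc)$ to $M$ is $\Phi_z(\fc)|_{z=-\chi}$. The polynomial $\Phi_z([\fC_X])$ has constant term $[X]\virt$ and degree at most $\dim X-v$.
\end{lemm}
\begin{proof}
The bundle $L_\chi^{-1}$ defines a smooth morphism $[M/T]\to[M/T]\times B\CC^*$. Pullback along it takes $\fc\otimes L_z$ to $\fc\otimes L_\chi^{-1}$, takes $z$ to $-\chi$, and commutes with Gysin maps. With Lemma \ref{l:gysin}(1) this proves the first claim, and the case $\chi=0$ gives the constant term. The coefficient of $z^k$ lies in $A^T_{v+k}(X)$, which vanishes for $v+k>\dim X$.
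\end{proof}

\subsection{Arbitrary cosections}\label{ss:any}
Let $T=\CC^*$ and let $\sigma$ be any cosection. As $\operatorname{Hom}(Ob_X,\sO_X)$ is a rational $T$-module, $\sigma$ is a finite sum $\sum_j\sigma_j$ with $\sigma_j$ of weight $j$. The integers $j$ with $\sigma_j\ne0$ are the \emph{weights} of $\sigma$. Let $T$ act on $X\times\bbA^1$ by $\mu\cdot(x,\lambda)=(\mu x,\mu\lambda)$. Over $\lambda\neq0$ we have the invariant cosection
\[ \tilde\sigma(e,\lambda)=\sigma(\lambda^{-1}\cdot e)=\sum_j\lambda^{-j}\sigma_j(e).\]
It vanishes on the support of $\fC_X\times\CC^*$, and its zero locus is
\[ \cZ^\circ=\{(\lambda x,\lambda)\,|\,x\in X(\sigma),\ \lambda\in\CC^*\}\cong X(\sigma)\times\CC^*.\]
Let $\cZ$ be the closure of $\cZ^\circ$ in $X\times\bbA^1$ and let $\cZ_0\subset X$ be its fiber over $0$. Put $H=X\times\{0\}$. As $\tilde\sigma$ is surjective off $\cZ\cup H$, we obtain
\[ \zeta=0^!_{\cE,\loc}[\fC_X\times\bbA^1]\in A^T_{v+1}(\cZ\cup H).\]
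The automorphism $(x,\lambda)\mapsto(\lambda x,\lambda)$ of $X\times\CC^*$ lifts to $\cE$, preserves the cone and pulls $\tilde\sigma$ back to $\sigma$. So by Lemma \ref{l:gysin}(2), after forgetting the action,
\begin{equation}\label{e:generic}
\zeta|_{\cZ^\circ}=[X]\virtloc\times[\CC^*].
\end{equation}
We write $\lim_{\lambda\to0}\lambda\cdot[X]\virtloc\in A_v(\cZ_0)$ for the specialization of this class, obtained by extending it to $\cZ$ and intersecting with $H$ (\cite[\S20.3]{Fulton}). If the set $X(\sigma)$ is invariant, then $\cZ=X(\sigma)\times\bbA^1$, and the limit is $[X]\virtloc$ because the fibers over $0$ and $1$ of a class on $X(\sigma)\times\bbA^1$ agree.

\begin{defi}\label{d:wind}
Let $U\subset X$ be an invariant open substack disjoint from $\cZ_0$, so that $U\times\{0\}$ is open in $\cZ\cup H$. The \emph{winding cycle} of $\sigma$ on $U$ is
\[ [U]\wind=\zeta|_{U\times\{0\}}\in A^T_{v+1}(U)=A_v([U/T]).\]
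\end{defi}

\begin{lemm}\label{l:wind}
Suppose that $\sigma_j=0$ for $j>b$ and that $\sigma_b$ is surjective on an invariant open $U$. Then $U\cap\cZ_0=\emptyset$ and $[U]\wind=b\,[U]\redd$, where the reduced cycle is taken with respect to $\sigma_b$.
\end{lemm}
\begin{proof}
The cosection $\lambda^b\tilde\sigma$ is regular on $X\times\bbA^1$, vanishes on $\cZ$ and restricts to $\sigma_b$ on $H$. The open subset of $U\times\bbA^1$ where it is surjective therefore contains $U\times\{0\}$ and misses $\cZ$. On this open set $\tilde\sigma$ is a surjection onto $\sO(bH)$ with kernel $\cK=\ker(\lambda^b\tilde\sigma)$. By \eqref{e:gysin},
\[ [U]\wind=bH\cdot0^!_\cK[\fC_U\times\bbA^1]=b\,0^!_{\ker\sigma_b}[\fC_U].\qedhere\]
\end{proof}

\section{Torus localization for non-invariant cosections}\label{S:Torus}

In this section, we prove the two localization formulas and show that their correction terms are unavoidable.

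As usual for stacks, we replace $T$ by a finite cover so that the fixed stack $F=X^T$ contains every point whose orbit is zero dimensional. \'Etale locally, the ideal of $F$ is generated by the eigenfunctions of nonzero weight. Let $\Bbbk$ be the ring obtained from $A^*_T(\mathrm{pt})$ by inverting the nonzero characters, and write $A^T_*(Y)_\Bbbk=A^T_*(Y)\otimes_{A^*_T(\mathrm{pt})}\Bbbk$. We use the following known results.

\begin{theo}[{\cite{AKLPR,AKLPR2}}]\label{t:known}
\textup{(1)} For a Deligne-Mumford stack $Y$ with a $T$-action, pushforward $A^T_*(Y^T)_\Bbbk\to A^T_*(Y)_\Bbbk$ is an isomorphism.

\textup{(2)} For any equivariant perfect obstruction theory on $X$, the virtual normal bundle has an Euler class $e(N\virt)$ acting invertibly on $A^T_*(F)_\Bbbk$, and \eqref{e:GP} holds in $A^T_*(X)_\Bbbk$.
\end{theo}

For $T=\CC^*$, part (1) goes back to Kresch \cite{Kres}. Part (2), in the language of obstruction theories, is in \cite[Appendix B]{AKLPR}. We denote the inverse of the isomorphism in (1) by $\Res$.

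\subsection{The fixed point formula}
Let $\pi:\hat X\to X$ be the blowup along $F$, with exceptional divisor $D$. Write
\[ [\fC_X]=\fa+\pi_*\hat\fc,\qquad \fb=D\cdot\hat\fc,\]
where $\fa$ collects the components lying over $F$ and $\hat\fc$ is the strict transform of the others. Then $\fa$ and $\fb$ are invariant conic cycles on $\cE|_F$ and $\cE|_D$, and every cosection vanishes on them.

\begin{lemm}\label{l:invert}
For every closed invariant $Y\subset\hat X$, the class $c_1(\sO(D))$ acts invertibly on $A^T_*(Y)_\Bbbk$.
\end{lemm}
\begin{proof}
By Theorem \ref{t:known}(1) we may replace $Y$ by a connected component of $Y^T$. This lies over $F$, hence in $D$. There $\sO(-D)$ is a quotient of the pullback of the conormal sheaf of $F$, which has no trivial weight. So $c_1(\sO(D))$ is a nonzero character plus a nilpotent operator.
\end{proof}

We can now define classes $R_k\in A^T_*(F)_\Bbbk$ by
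\[ \sum_{k\ge0}z^kR_k=\Phi_z(\fa)+\pi_*\frac{\Phi_z(\fb)}{c_1(\sO(D))}.\]
They are determined by any invariant open neighborhood of $F$ and involve no cosection.

\begin{theo}\label{t:weight}
Let $X$ be a Deligne-Mumford stack with an action of a torus $T$ and an equivariant perfect obstruction theory. Let $\sigma$ be a cosection of any weight $\chi$, and put
\[ R_\sigma=\Phi_\sigma(\fa)+\pi_*\frac{\Phi_\sigma(\fb)}{c_1(\sO(D))}\in A^T_*(F(\sigma))_\Bbbk .\]
Then $[X]\virtloc=\imath_*R_\sigma$ in $A^T_*(X(\sigma))_\Bbbk$. The class $R_\sigma$ depends on $\sigma$ only through $\chi$ and $\sigma|_F$, and its image in $A^T_*(F)_\Bbbk$ is
\[ \frac{[F]\virt}{e(N\virt)}+\sum_{k=1}^{\dim X-v}(-\chi)^kR_k .\]
\end{theo}
\begin{proof}
By Lemma \ref{l:gysin}(2), we have $[X]\virtloc=\imath_*\Phi_\sigma(\fa)+\pi_*\Phi_\sigma(\hat\fc)$ and $D\cdot\Phi_\sigma(\hat\fc)=\Phi_\sigma(\fb)$. Thus $c_1(\sO(D))\cap\Phi_\sigma(\hat\fc)$ is the pushforward of $\Phi_\sigma(\fb)$ from $D(\sigma)$ to $\hat X(\sigma)$. Lemma \ref{l:invert} lets us divide by $c_1(\sO(D))$, which gives $[X]\virtloc=\imath_*R_\sigma$. As $\fa$ and $\fb$ lie over $F$, only $\chi$ and $\sigma|_F$ enter $R_\sigma$.

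The same computation with ordinary Gysin maps gives
\[ \Phi_z([\fC_X])=\imath_*\sum_{k\ge0}z^kR_k.\]
By Lemma \ref{l:poly} and Theorem \ref{t:known}, it follows that $R_0=[F]\virt/e(N\virt)$ and that $R_k=0$ for $k>\dim X-v$. Finally, Lemma \ref{l:poly} applied to $\fa$ and $\fb$ shows that the image of $R_\sigma$ is $\sum_k(-\chi)^kR_k$.
\end{proof}

\begin{rema}
If $\chi=0$ and $N\virt$ has a global resolution, then $R_\sigma=[F]\virtloc/e(N\virt)$ by \eqref{e:CKL} and Theorem \ref{t:known}(1). So $R_\sigma$ extends the right side of the formula of \cite{CKL} to all weights, with the same support. If $F$ and $X(\sigma)$ are proper, the theorem shows that $\int_{[X]\virtloc}\gamma$, for $\gamma\in A^*_T(X)$, depends on $\sigma$ only through its weight. It is given by a polynomial in $\chi$ of degree at most $\dim X-v$.
\end{rema}

\begin{exam}
If $X$ is smooth, then $\Phi_z([\fC_X])=e(Ob_X\otimes L_z)\cap[X]$. Let $\CC^*$ scale $X=\CC^d$ and let $Ob_X=\Omega_X$, as in \cite[\S3]{CKL}. Then $\sum z^kR_k=(z-t)^d/t^d$. The Euler vector field is a cosection of weight $0$, and $z=0$ gives $(-1)^d$. A nonzero constant vector field, which is the counterexample given there, has weight $-1$. Setting $z=t$ gives the correct answer $0$.
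\end{exam}

\subsection{The formula for an arbitrary cosection}
Let $T=\CC^*$, and write $\{\,\cdot\,\}_j$ for the coefficient of $t^j$. Let $q:X\to S$ be an invariant morphism, that is, one which factors through $[X/T]$. Suppose that $Z\supset F$ is a closed invariant substack, proper over $S$, and put $U=X-Z$. Every $\eta\in A_k([U/T])$ extends to some $\xi\in A^T_{k+1}(X)$, and we define
\[ \Fl(\eta)=\{q_*\Res\xi\}_{-1}\in A_k(S).\]
Two extensions differ by a class from $A^T_*(Z)$, whose pushforward lies in $A_*(S)[t]$. Hence the flux is well defined. It has the following elementary description.

\begin{lemm}\label{l:flux}
\textup{(1)} Let $S$ be a point. Let $O$ be the orbit of $x\in U$, and let $m(O)$ be the order of its automorphism group in $[U/T]$. Then
\[ \Fl[O]=\frac{\epsilon_0-\epsilon_\infty}{m(O)},\]
where $\epsilon_p=1$ if $\lim_{\lambda\to p}\lambda x$ exists in the coarse space of $X$, and $\epsilon_p=0$ otherwise.

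\textup{(2)} For any $S$, let $B\subset[U/T]$ be a closed integral substack of dimension $k$ and let $S_B$ be the closure of its image in $S$. If $\dim S_B<k$, then $\Fl[B]=0$. Otherwise $\Fl[B]=c\,[S_B]$, where $c$ is the flux of a general fiber of $B\to S_B$.
\end{lemm}
\begin{proof}
(1) Pushforward to the coarse space $\underline X$ is an isomorphism on rational equivariant Chow groups and commutes with $\Res$. Let $C\subset\PP^1$ be the union of $\CC^*$ and those $p\in\{0,\infty\}$ with $\epsilon_p=1$. The orbit map extends to a finite equivariant morphism $C\to\underline X$, and $[C]$ has the same image as $m(O)[\overline O]$. The tangent weights of $\PP^1$ at $0$ and $\infty$ are $t$ and $-t$, so $\Res[C]$ has degree $(\epsilon_0-\epsilon_\infty)/t$.

(2) Take for $\xi$ the class of the closure in $X$ of the preimage of $B$. Then $\Fl[B]$ comes from $A_k(S_B)$, which is zero or spanned by $[S_B]$. In the second case, pull back to a smooth variety, \'etale over $S_B$, over which this closure is flat, and then take the Gysin pullback to a point. Both operations commute with $\imath_*$, hence with $\Res$, and this computes $c$.
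\end{proof}

\begin{theo}\label{t:any}
Let $X$ be a Deligne-Mumford stack with a $\CC^*$-action and an equivariant perfect obstruction theory, and let $\sigma$ be any cosection. Put $Z=F\cup\cZ_0$ and $U=X-Z$.

\textup{(1)} For every $\xi\in A^T_{v+1}(X)$ extending $[U]\wind$, the class $\lim_{\lambda\to0}\lambda\cdot[X]\virtloc\in A_v(Z)$ has an equivariant lift $\alpha\in A^T_v(Z)$ such that
\[ \alpha=\imath_*\Bigl(\frac{[F]\virt}{e(N\virt)}-t\Res\xi\Bigr)\quad\text{in }A^T_*(Z)_\Bbbk .\]

\textup{(2)} Let $q:X\to S$ be invariant. Suppose that $F$ is proper over $S$ and that $\cZ$ is proper over $S\times\bbA^1$; the latter holds if the set $X(\sigma)$ is invariant and proper over $S$. Then for $\gamma\in A^*_T(X)$,
\[ q_*\bigl(\gamma\cap[X]\virtloc\bigr)=\Bigl\{q_*\frac{\gamma\cap[F]\virt}{e(N\virt)}\Bigr\}_0-\Fl\bigl(\gamma\cap[U]\wind\bigr)\quad\text{in }A_*(S).\]

\textup{(3)} If $\sigma$ has weight $w$, then the limit in \textup{(1)} is $[X]\virtloc$, and $[U]\wind=w\,[U]\redd$.
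\end{theo}
\begin{proof}
(1) Let $Y=\cZ\cup(F\times\{0\})$. Its complement in $\cZ\cup H$ is $U\times\{0\}$, and its fiber over $0$ is $Z$. The classes $\zeta$ and $\xi\times\{0\}$ agree on $U\times\{0\}$. By excision there is $\zeta'\in A^T_{v+1}(Y)$ with
\[ \zeta=\zeta'+\xi\times\{0\}\quad\text{in }A^T_{v+1}(\cZ\cup H).\]
Put $\alpha=H\cdot\zeta'\in A^T_v(Z)$. Since $\zeta'$ extends the class \eqref{e:generic}, $\alpha$ lifts $\lim_{\lambda\to0}\lambda\cdot[X]\virtloc$.

By Lemma \ref{l:gysin}(1), the pushforward of $\zeta$ to $X\times\bbA^1$ is $[X]\virt\times[\bbA^1]$. Intersecting with $H$, whose normal bundle has class $t$, we find
\[ [X]\virt=\alpha+t\,\xi\quad\text{in }A^T_v(X).\]
Both pushforwards $A^T_*(F)_\Bbbk\to A^T_*(Z)_\Bbbk\to A^T_*(X)_\Bbbk$ are isomorphisms, so the claim follows from \eqref{e:GP}.

(2) Now $Y$ is proper over $S\times\bbA^1$, and $Z$ is proper over $S$. Push $\gamma\cap\zeta'$ forward to $S\times\bbA^1$ and forget the action. The fibers of the resulting class over $1$ and $0$ agree, so
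\[ q_*(\gamma\cap[X]\virtloc)=\{q_*(\gamma\cap\alpha)\}_0 .\]
Substitute (1), and use $\{t\,q_*\Res(\gamma\cap\xi)\}_0=\Fl(\gamma\cap[U]\wind)$.

(3) Here $X(\sigma)$ is invariant and $\sigma$ is surjective on $U$. Apply Lemma \ref{l:wind}.
\end{proof}

\begin{rema}
Suppose that $\sigma$ has no positive weights and that $N\virt$ has a global resolution. Then $\tilde\sigma$ is regular, $\zeta$ can be defined on $\cZ\cup(X(\sigma_0)\times\{0\})$, and $H\cdot\zeta$ is the virtual cycle localized by $\sigma_0$. We may therefore use \eqref{e:CKL} in place of \eqref{e:GP} in the proof. This gives the theorem with $F(\sigma_0)$ and $[F]\virtloc$ in place of $F$ and $[F]\virt$, with $U=X(\sigma_0)-Z$, and with $\xi$ a class on $X(\sigma_0)$. In this form $F$ itself need not be proper. For invariant $\sigma$ we have $U=\emptyset$, and the statement reduces to \eqref{e:CKL}.
\end{rema}

\subsection{A congruence and its sharpness}

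\begin{coro}\label{c:cong}
In Theorem \ref{t:any}\textup{(2)}, let $X$ be a scheme and $S$ a point. Let $g$ be the greatest common divisor of the weights of $\sigma$, and let $m$ be the least common multiple of the orders of the finite stabilizers in $X$. Then for every integral class $\gamma\in A^v_T(X)$,
\[ \int_{[X]\virtloc}\gamma-\int_{[F]\virt}\frac{\gamma}{e(N\virt)}\ \in\ g\cdot\ZZ[1/m].\]
\end{coro}
\begin{proof}
If $g=0$, then $\sigma$ is invariant and $[U]\wind=0$. Let $g>0$. Then $\tilde\sigma$ is the pullback under $\lambda\mapsto\mu=\lambda^g$ of $\sum\mu^{-j/g}\sigma_j$, which is invariant when $T$ acts on $\mu$ with weight $g$. By Lemma \ref{l:gysin}(2), $\zeta$ is the flat pullback of the corresponding class $\zeta_g$. This class is integral, because strict transforms, the operations in \eqref{e:gysin} and the Gysin maps of \cite{Kres} are defined over $\ZZ$. The divisor $\mu=0$ pulls back to $gH$, so $[U]\wind$ is $g$ times an integral class.

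It remains to show that $\deg\Res\xi\in\ZZ[1/m][t,t^{-1}]$ for every integral class $\xi$ on $X$. By \cite[Theorem 2.1]{Brion}, the integral equivariant Chow group is generated over $\ZZ[t]$ by the invariant subvarieties $B$, and $\operatorname{div}f=\pm nt[B]$ for a rational eigenfunction $f$ of weight $n$ on $B$. If $B\subset F$, the claim is clear. Otherwise the generic stabilizer of $B$ has order $n$ dividing $m$, and $B$ carries a rational eigenfunction of weight $n$. The claim follows by induction on $\dim B$.
\end{proof}

\begin{prop}\label{p:sharp}
Let $\CC^*$ act on $\CC^2$ by $\lambda(x,y)=(\lambda x,\lambda^{-1}y)$. Fix integers $w$ and $N$. For $1\le p<N-|w|$, let $X_p$ be the zero scheme of the invariant section
\[ s_p=(x^{N+w},\,x^py^p)\]
of $L_{N+w}\oplus L_0$, with the obstruction theory given by $s_p$. Then
\[ \sigma_p=(y^N,\,-x^{N+w-p}y^{N-p})\]
is a cosection of weight $w$ which vanishes only at the origin, and
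\[ \int_{[F]\virt}\frac1{e(N\virt)}=0,\qquad \deg\,[X_p]\virtloc=pw .\]
\end{prop}
\begin{proof}
We have $\sigma_p\circ s_p=0$. Differentiating gives $\sigma_p\circ ds_p=0$ on $X_p$, so $\sigma_p$ is a cosection. Its weight is read off from the exponents. The support of $X_p$ is the $y$-axis, on which $\sigma_p$ vanishes only at the origin. The fixed locus is the origin, with virtual dimension $-1$, so $[F]\virt=0$.

The open set $U$ is given by $x^p=0$ and $y\ne0$. It is a free orbit $O$ taken with multiplicity $p$. Its normal cone in the plane is a line bundle whose support is that of the line bundle $\ker\sigma_p$. Hence $[U]\redd=p[O]$. For this orbit $\epsilon_0=0$ and $\epsilon_\infty=1$, so $\Fl[U]\wind=-pw$. Now apply Theorem \ref{t:any}.
\end{proof}

Here $m=1$, and $p=1$ gives a difference of exactly $w$. So the modulus in Corollary \ref{c:cong} cannot be improved. Moreover, for $n\le p\le N-|w|-n$, the pairs $(s_p,\sigma_p)$ all agree modulo $(xy)^n$. As $n$ is arbitrary, we conclude that \emph{for each $w\ne0$, no infinitesimal neighborhood of $F$ of fixed order determines $\deg[X]\virtloc$.} This stays true if $F$ is enlarged to the union of its attracting and repelling loci. Thus the invariant cosections of \cite{CKL} are the only weight for which the restriction of the data to $F$ can suffice in general.

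\section{Wall crossing formulas for non-invariant cosections}\label{S:Wall}

In this section, we consider stacks with proper quotients on the two sides of the fixed locus. The correction then becomes an integral over these quotients, and no condition on $\cZ$ is needed. We use a master space as in \cite[\S4]{CKL}.

Let $T=\CC^*$. Let $\cA=\bigoplus_{n\in\ZZ}\cA_n$ be a finitely generated graded $\sO_S$-algebra with $\cA_0=\sO_S$, where $f(\lambda x)=\lambda^nf(x)$ for $f\in\cA_n$. We assume that there is a proper equivariant morphism $X\to\operatorname{Spec}_S\cA$, and we write $q$ for all the induced maps to $S$. Let
\begin{enumerate}
\item $\Sigma_+$ and $\Sigma_-$ be the zero loci in $X$ of $\cA_{<0}$ and $\cA_{>0}$ respectively;
\item $X_\pm=X-\Sigma_\mp$ and $M_\pm=[X_\pm/T]$;
\item $\Omega=X\times\PP^1-\Sigma_-\times\{0\}-\Sigma_+\times\{\infty\}$, with the action of \S\ref{ss:any};
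\item $\fM=[\Omega/T]$.
\end{enumerate}
Then $\fM$ is the union of the open substack $X=[X\times\CC^*/T]$ and the disjoint divisors $M_+$ and $M_-$. The fixed locus $F$ is closed in $\Sigma_+\cap\Sigma_-$, so it is proper over $S$. Let $\kappa:A^T_k(X)\to A_k(\fM)$ be the flat pullback along $\fM\to[X/T]$.

\begin{lemm}\label{l:master}
The stack $\fM$ is a Deligne-Mumford stack proper over $S$, and $q_*\kappa(\xi)=\{q_*\Res\xi\}_0$ for all $\xi\in A^T_k(X)$.
\end{lemm}
\begin{proof}
For the first claim we may assume that $S$ is affine and $X=\operatorname{Spec}\cA$. Write $\lambda=u_1/u_0$ and linearize $\sO_{\PP^1}(2)$ so that $u_0u_1$ is invariant. The invariant sections of its $l$-th power are spanned by the $fu_0^{l+n}u_1^{l-n}$ with $f\in\cA_n$ and $|n|\le l$. Hence $\Omega$ is the semistable locus. It has no fixed points, so all its points are stable, and $\fM$ is proper over $\operatorname{Spec}\cA_0=S$ by geometric invariant theory.

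Since $[(X-F)/T]$ is Deligne-Mumford, excision shows that $A^T_k(X)$ is spanned by classes of two kinds. The first kind is $t^j\imath_*\eta$ with $\eta\in A_*(F)$. The preimage of $[F/T]$ in $\fM$ is $[F\times\CC^*/T]=F$, on which $t$ vanishes. So both sides equal $q_*\eta$ for $j=0$, and both vanish for $j>0$. The second kind is $[B]$, with $B\not\subset F$ invariant and integral of dimension $k$. As $q$ contracts orbits, $\dim\overline{q(B)}<k$. Both sides come from $A_k(\overline{q(B)})=0$.
\end{proof}

Suppose that $X(\sigma)$ is proper over $S$. Then it is closed in $\fM$, so $\cZ^\circ$ is closed in $\Omega$. In particular $X_+\cap\cZ_0=\emptyset$, and the winding cycle of $X_+$ is a class $[M_+]\wind\in A_v(M_+)$. Doing the same for the inverse action, with the coordinate $\lambda^{-1}$, we get $[M_-]\wind\in A_v(M_-)$.

\begin{theo}\label{t:wall}
Let $\sigma$ be any cosection such that $X(\sigma)$ is proper over $S$. For $\gamma\in A^*_T(X)$ we have, in $A_*(S)$,
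\[ q_*\bigl(\gamma\cap[X]\virtloc\bigr)=\Bigl\{q_*\frac{\gamma\cap[F]\virt}{e(N\virt)}\Bigr\}_0-q_*\bigl(\gamma\cap[M_+]\wind\bigr)-q_*\bigl(\gamma\cap[M_-]\wind\bigr).\]
If $\sigma=\sigma_a+\dots+\sigma_b$, with $\sigma_b$ surjective on $X_+$ and $\sigma_a$ surjective on $X_-$, then $[M_+]\wind=b[M_+]\redd$ and $[M_-]\wind=-a[M_-]\redd$. In particular, if $\sigma$ has weight $w$, then
\[ w\bigl(q_*[M_+]\redd-q_*[M_-]\redd\bigr)=\Bigl\{q_*\frac{[F]\virt}{e(N\virt)}\Bigr\}_0-q_*[X]\virtloc .\]
\end{theo}
\begin{proof}
The pullbacks of $\cE$ and $\fC_X$ to $\Omega$ descend to $\fM$. So does $\tilde\sigma$, which is surjective off $X(\sigma)\sqcup M_+\sqcup M_-$. The localized Gysin map takes the cone to a class on this disjoint union. By Lemma \ref{l:gysin}(2), its three parts are $[X]\virtloc$, $[M_+]\wind$ and $[M_-]\wind$. By Lemma \ref{l:gysin}(1),
\[ [X]\virtloc+[M_+]\wind+[M_-]\wind=\kappa([X]\virt)\quad\text{in }A_v(\fM).\]
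Cap with $\gamma$ and apply Lemma \ref{l:master} and \eqref{e:GP}. This gives the first formula.

The second claim is Lemma \ref{l:wind}, since $\sigma_a$ has weight $-a$ for the inverse action. If $\sigma$ has weight $w$, then $X(\sigma)=\cZ_0$ misses $X_+$, and likewise it misses $X_-$. So the second claim applies with $a=b=w$.
\end{proof}

When $X$ is a cone over $S=F$ and $w=1$, we have $M_-=\emptyset$, and the last formula is of the kind found by Oh \cite{Oh}. The next example is not a cone over its fixed locus for $n\ge2$.

\begin{exam}
Let $X=\mathrm{Hilb}^n(\CC^3)$, with the action of $(\CC^*)^3$. By Serre duality $Ob_X\cong\Omega_X\otimes L_\chi$, where $\chi=t_1+t_2+t_3$. By \cite[Theorem 1]{MNOP}, the localized degrees of $[X]\virt$ have the generating series
\[ \mathsf M(-u)^{-(t_1+t_2)(t_1+t_3)(t_2+t_3)/t_1t_2t_3},\qquad \mathsf M(u)=\prod_{k\ge1}(1-u^k)^{-k}.\]
The vector field of the diagonal $\CC^*$ is a cosection of weight $\chi$ with proper zero locus. It is invariant for the subtorus $\chi=0$, so the numbers $\deg[X]\virtloc$ have the series $\mathsf M(-u)$. For the diagonal $\CC^*$ it has weight $3$. Apply Theorem \ref{t:wall} to the Hilbert-Chow morphism, with $S$ a point. Then $M_-=\emptyset$, and $M_+$ parameterizes the subschemes not supported at the origin, up to scaling. We obtain
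\[ \sum_{n\ge1}u^n\deg[M_+]\redd=\tfrac13\bigl(\mathsf M(-u)^{-8}-\mathsf M(-u)\bigr)=3u+3u^2+\cdots.\]
For $n=1$ we have $M_+=\PP^2$ with reduced obstruction bundle $\Omega_{\PP^2}(3)$, whose Euler number is indeed $3$.
\end{exam}

\begin{rema}
Theorem \ref{t:any}(1) needs no properness at all. For degrees, however, the hypotheses of Theorems \ref{t:any}(2) and \ref{t:wall} cannot be weakened to the properness of $F$ and $X(\sigma)$ alone. Let $T$ act on the first factor of $X=\CC^*\times\bbA^1$, let $Ob_X=\sO_X^{\oplus2}$, and let $\sigma=(x-1,y^k)$. Then $F=\emptyset$, and the winding cycles for the action and for its inverse lie in $A_0(\bbA^1)=0$. Yet $\deg[X]\virtloc=k$.
\end{rema}

\end{document}
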